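\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}{Question}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\title{A short proof of the epimorphism theorem for planes
$b(X,Y)Z^n-a(X,Y)$ over a DVR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a discrete valuation ring in which the integer $n\ge 2$ is
invertible, and let $g=b(X,Y)Z^n-a(X,Y)$ with $b\ne 0$. Das and Dutta showed
that if $R[X,Y,Z]/(g)$ is a polynomial ring in two variables over $R$, then
$g$ and $Z$ belong to a system of variables of $R[X,Y,Z]$. We give a short
proof of their theorem, including the underlying result of Wright over an
arbitrary field. Beyond basic algebra, it uses only the Jung--van der Kulk
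theorem. We also deduce the version over Noetherian domains, without
requiring the domain to contain a field.
\end{abstract}

\section{Introduction}\label{sec_intro}

Write $R^{[m]}$ for a polynomial algebra in $m$ variables over a commutative
ring $R$. The epimorphism problem for planes in three-space reads as follows.

\begin{q}\label{q1}
Suppose that $k$ is a field of characteristic zero and that $g\in k[X,Y,Z]$
satisfies $k[X,Y,Z]/(g)=k^{[2]}$. Must $k[X,Y,Z]=k[g]^{[2]}$?
\end{q}

For $g=b(X,Y)Z^n-a(X,Y)$ with $b\neq0$, the answer is yes, and it remains so
in positive characteristic under the conditions listed below.
\begin{enumerate}
\item[(1)] For $n=1$ this is due to Sathaye \cite{S76} in characteristic zero
and to Russell \cite{R76} in all characteristics.
\item[(2)] For $n\ge2$ invertible in $k$ it is due to Wright \cite{W} when $k$
is algebraically closed; see \cite{R79,RS} for related results.
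\item[(3)] Das and Dutta \cite[Theorem 4.5]{DD} extended (2) to all fields.
Das \cite{D} later adapted their proof to normal affine domains in place of
$k[X,Y]$.
\end{enumerate}

One can also replace the field by a discrete valuation ring (DVR).

\begin{q}\label{q2}
For which $g\in R[X,Y,Z]$, with $R$ a DVR, does $R[X,Y,Z]/(g)=R^{[2]}$ imply
$R[X,Y,Z]=R[g]^{[2]}$?
\end{q}

Bhatwadekar and Dutta \cite{BD94} proved the implication for $g=bZ-a$ when the
uniformizer does not divide $b$. For $n\ge 2$, Das and Dutta
\cite[Theorem 5.3]{DD} obtained the following result. Our purpose is to give
a simpler proof of it (Theorem \ref{thm_dvr}).

\medskip\noindent
{\bf Theorem A.} Let $(R,t)$ be a DVR with fraction field $K$, and let
$n\ge2$ be an integer not divisible by the characteristic of $R/tR$. If
$a,b\in R[X,Y]$, $b\ne0$, and $g=bZ^n-a$ satisfies $R[X,Y,Z]/(g)=R^{[2]}$, then
\[
R[X,Y,Z]=R[g,Z]^{[1]},\qquad R[X,Y]=R[a]^{[1]},
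\]
and there is $X_0\in R[X,Y]$ with $b\in R[X_0]$ and $K[X,Y]=K[X_0,a]$.
\medskip

The proof in \cite{DD} starts from the Jung--van der Kulk theorem and a
diagonalization lemma. It then uses two results of Sathaye \cite{S76}, Dutta's
theorem on separable forms \cite{Du}, two theorems of Abhyankar, Eakin and
Heinzer \cite{AEH}, the Russell--Sathaye criterion \cite{RS}, a lemma from
\cite{BD94} and an argument quoted from \cite{W}. Of these we keep only the
Jung--van der Kulk theorem. Three changes account for the saving.
\begin{enumerate}
\item[(i)] We do not diagonalize the automorphism $\sigma$ given by
$Z\mapsto\omega Z$, where $\omega$ is a primitive $n$th root of unity. The
image $z$ of $Z$ divides every difference $\sigma(f)-f$, and one such
difference is visibly a variable.
\item[(ii)] Descent to the ground field takes one trace and one linear
projection.
\item[(iii)] The proof that $z$ is a variable also works when $b=0$. So the
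cases $t\mid b$ and $t\nmid b$ need not be separated, no cancellation theorem
is needed, and one lifting argument handles both $g$ and $a$.
\end{enumerate}

Several ideas come from earlier work. The use of $\sigma$, the divisibility in
(i), and the comaximality and integrality of the prime factors of $b$ belong to
Wright's method, as developed in \cite{DD}. That a curve fixed pointwise by a
non-trivial plane automorphism is rectifiable is known in greater generality
\cite{FM,BS}; we prove the easy case that we need. The trace argument is the
usual one for Hilbert's Theorem 90. The lifting follows the idea of the
Russell--Sathaye criterion, and measuring progress by the order of a Jacobian
is a familiar device (compare \cite{S83}).

With the theorem of Bhatwadekar and Dutta on residual variables \cite{BD93}, we
also obtain the following (Theorem \ref{thm_noeth}). For rings containing a
field it is due to Das and Dutta \cite[Theorem 6.2]{DD}.

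\medskip\noindent
{\bf Theorem B.} Let $R$ be a Noetherian domain which is seminormal or contains
$\mathbb Q$, and let $n\ge2$ be invertible in $R$. If $a,b\in R[X,Y]$, $b\ne0$,
and $g=bZ^n-a$ satisfies $R[X,Y,Z]/(g)=R^{[2]}$, then
$R[X,Y,Z]=R[g,Z]^{[1]}$ and $R[X,Y]=R[a]^{[1]}$.
\medskip

Section \ref{sec_prelim} lists the quoted results. Sections \ref{sec_field} and
\ref{sec_dvr} treat fields and DVRs, and together they prove Theorem A.
Theorem B is proved in Section \ref{sec_noeth}.

\section{Preliminaries}\label{sec_prelim}

All rings are commutative and have an identity. We write $R^*$ for the units of
$R$, and $k(\p)$ for the residue field at a prime $\p$. If $M$ is a $k$-algebra
and $L$ is an extension field of $k$, we put $M_L=M\otimes_kL$. An element $f$
of $B=k^{[2]}$ is a \emph{variable} if $B=k[f]^{[1]}$; variables are
irreducible. Recall that, over a domain $D$, the generators of the $D$-algebra
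$D[v]=D^{[1]}$ are the elements of $D^*v+D$, and that any $m$ generators of
$D^{[m]}$ are algebraically independent.

The only theorem quoted in the proof of Theorem A is that of Jung and van der
Kulk (\cite{J,vdK}; see \cite{Di} for a short proof).

\begin{thm}\label{JvdK}
For any field $k$, the group of $k$-automorphisms of $k[S,T]$ is the free
product of the group of affine automorphisms and the group of triangular
automorphisms
\[
S\mapsto\alpha S+\gamma,\quad T\mapsto\beta T+h(S)
\qquad(\alpha,\beta\in k^*,\ \gamma\in k,\ h\in k[S]),
\]
amalgamated over their intersection.
\end{thm}

In an amalgamated product, an element not conjugate into a factor is conjugate
to a cyclically reduced word of length at least two, and so has infinite order.
Hence \emph{an automorphism of $k^{[2]}$ of finite order is affine or triangular
in a suitable pair of variables}.

The next two results are needed only in Section \ref{sec_noeth}. The first is
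the degree form of the same theorem (see \cite[Section 5.1]{E}).

\begin{thm}\label{degree}
If $k$ is a field, $k[X,Y]=k[f,u]$ and $\deg u\ge\deg f>1$, then
$\deg(u-cf^m)<\deg u$ for some $c\in k$ and $m\ge1$.
\end{thm}

The second is \cite[Theorems 3.1, 3.2 and Remark 3.4]{BD93}.

\begin{thm}\label{residual}
Let $R$ be a Noetherian domain which is seminormal or contains $\mathbb Q$, and
let $W_1,\dots,W_{m-1}\in M=R^{[m]}$. If, for every prime $\p$ of $R$, the images
of the $W_i$ extend to a system of $m$ variables of $M\otimes_Rk(\p)$, then
$M=R[W_1,\dots,W_{m-1}]^{[1]}$.
\end{thm}

\section{Planes of the form $bZ^n-a$ over a field}\label{sec_field}

In this section $k$ is a field, $n\ge2$ is invertible in $k$, and $g=bZ^n-a$
with $a,b\in k[X,Y]$. We assume that
\[
B:=k[X,Y,Z]/(g)=k^{[2]}.
\]
Let $z$ be the image of $Z$ in $B$, let $w=z^n$, and let $A$ be the image of
$k[X,Y,Z^n]$. We first show that $z$ is a variable. Here $b=0$ is allowed.

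\begin{prop}\label{prop_z}
There is $u\in A$ such that $B=k[u,z]$ and $A=k[u,w]$.
\end{prop}

\begin{proof}
We have $z\notin k$. Otherwise the non-unit $g$ would divide some $Z-c$ and be a
constant multiple of it, whereas $g$ has no term linear in $Z$.

Let $\omega$ be a primitive $n$th root of unity and let $E=k(\omega)$, a Galois
extension of $k$. The substitution $Z\mapsto\omega Z$ induces an
$E$-automorphism $\sigma$ of $B_E$ of order $n$. It fixes $A$ pointwise, and
\begin{equation}\label{eq_div}
z\mid\sigma(f)-f\qquad\text{for all }f\in B_E.
\end{equation}

Choose variables $S,T$ of $B_E$ in which $\sigma$ is affine or triangular. We
claim that $\sigma(S)-S$ or $\sigma(T)-T$ is a variable. If one of them is
non-zero and has degree at most one in $S,T$, then it is non-constant by
\eqref{eq_div}, and the claim holds. Otherwise $\sigma$ is triangular, with
$\sigma(S)=S$ and $\sigma(T)=\beta T+h(S)\ne T$. If $\beta=1$, then
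$0=\sigma^n(T)-T=nh(S)$, a contradiction. So $\beta\neq1$, and
$\sigma(T)-T=(\beta-1)T+h(S)$ is a variable. This proves the claim. By
\eqref{eq_div} the non-unit $z$ divides a variable, so it is itself a variable:
$B_E=E[z,v]$ for some $v$.

Any ring automorphism of $B_E$ mapping $E[z]$ onto itself sends $v$ into
$E^*v+E[z]$. For $\sigma$, the coefficient of $v$ is $1$ by \eqref{eq_div}. We
may therefore replace $v$ by $\frac1n\sum_{i=0}^{n-1}\sigma^i(v)\in v+E[z]$.
This averaging kills the monomials whose exponent of $Z$ is not divisible by
$n$, so now $v\in A_E$.

For $\tau\in\mathrm{Gal}(E/k)$ write $\tau(v)\in\alpha_\tau v+E[z]$ with
$\alpha_\tau\in E^*$. By the linear independence of characters, there is
$c\in E$ with $\sum_\tau\alpha_\tau\tau(c)\ne0$. Then $u=\sum_\tau\tau(cv)$ lies
both in $A$ and in $E^*v+E[z]$. Thus $B_E=E[u,z]$, and hence $B=k[u,z]$.
Finally, $A$ contains $k[u,w]$, which is the set of all elements of $k[u,z]$
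fixed by $\sigma$. So $A=k[u,w]$.
\end{proof}

We now prove Wright's theorem over an arbitrary field.

\begin{thm}\label{thm_field}
If $b\ne0$, there is $U\in k[X,Y]$ such that $b\in k[U]$ and $k[X,Y]=k[U,a]$.
Consequently $k[X,Y,Z]=k[U,g,Z]$.
\end{thm}

\begin{proof}
As $b\ne0$, the ring $C=k[X,Y]$ embeds in $B$. We have $a=bw$ and
$A=C[w]=k[u,w]$. If $b\in k^*$, then $C=A=k[u,a]$ and we take $U=u$.

Assume $b\notin k$, and let $L$ be an algebraic closure of $k$. Since $B_L$ is a
domain, $a$ and $b$ have no common factor in $C_L$; in particular
$w=a/b\notin C_L$. The ring $C_L$ is normal and has the same fraction field as
$A_L$, so it is integrally closed in $A_L$. It follows that
\begin{equation}\label{eq_const}
C_L\cap L[w]=L.
\end{equation}

\emph{Step 1: factoring $b$.} Let $\pi$ be a prime factor of $b$ in
$A_L=L[u,w]$. The prime ideal $\m=\pi A_L\cap C_L$ contains $b$ and $a=bw$, so it
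is maximal, with residue field $L$. Then $A_L/\m A_L$ is generated over $L$ by
$w$, so $u-f(w)\in\m A_L\subseteq\pi A_L$ for some polynomial $f$ over $L$.
Since $u-f(w)$ is irreducible,
\[
\pi A_L=\m A_L=(u-f(w))A_L .
\]
Two distinct prime factors $u-f_1(w)$ and $u-f_2(w)$ of $b$ thus come from
distinct maximal ideals of $C_L$, and are comaximal. This means that $f_1-f_2$
is a constant. Hence $b\in L[\xi]$ for some $\xi\in u+L[w]$. As $b$ is not
constant, $\xi$ is integral over $C_L$, and so $\xi\in C_L$.

\emph{Step 2: descent.} Choose a $k$-linear map $\rho:L\to k$ with $\rho(1)=1$.
It extends to an $A$-linear map $\rho:A_L\to A$ which sends $C_L$ into $C$. Put
$U=\rho(\xi)$. Then $U\in C$ and $U\in u+k[w]$, so $A=k[U,w]$. By
\eqref{eq_const}, $U-\xi\in L$. Thus $b\in L[U]$, and $b=\rho(b)\in k[U]$.

\emph{Step 3: generation.} Regard $h\in C$ as a polynomial in $w$ over $k[U]$,
with constant term $h_0$. Since $B/zB=C/aC$, we have $h-h_0\in C\cap zB=aC$.
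Write $h=h_0+ah_1$ with $h_1\in C$. The element $a=bw$ has degree one in $w$, so
$h_1=0$ or $\deg_wh_1<\deg_wh$. By induction on this degree, $h\in k[U,a]$.

Therefore $k[X,Y]=k[U,a]$, and $k[U,a,Z]=k[U,g,Z]$ because $b\in k[U]$.
\end{proof}

\begin{rem}
It matters that $b$ is factored over $L$. For $k=\mathbb R$ and
$g=(X^2+1)Z^2-Y$, the only prime factor of $b$ in $A=\mathbb R[X,w]$ is $X^2+1$,
which is not a variable. So $U$ cannot in general be chosen among the prime
factors of $b$ in $A$, as is done in the proof of \cite[Proposition 4.4]{DD}.
Steps 1 and 2 avoid this choice.
\end{rem}

\section{Planes of the form $bZ^n-a$ over a DVR}\label{sec_dvr}

The following variant of \cite[2.5]{BD94} will be applied over the residue field.

\begin{lem}\label{lem_indep}
Let $k$ be a field and $g\in k[X,Y,Z]$. Suppose that $k[X,Y,Z]/(g)=k^{[2]}$ and
that the image $z$ of $Z$ is a variable of this ring. Then $Z,g,f$ are
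algebraically independent for every $f\in k[X,Y,Z]\setminus k[Z,g]$.
\end{lem}

\begin{proof}
Since $g\ne0$ and $z$ is transcendental over $k$, we have $g\notin k[Z]$. Let
$f$ be a counterexample of least total degree in $X,Y$, and let $F(Z,g,f)=0$ be a
non-trivial relation. After cancelling a power of $g$, we may assume
$F(T_1,0,T_3)\ne0$. The image of $f$ in $k[z]^{[1]}$ is then algebraic over
$k[z]$, so it lies in $k[z]$. Write $f=h(Z)+gf_1$. Then $f_1\notin k[Z,g]$ and
$k(Z,g,f_1)=k(Z,g,f)$, so $f_1$ is a counterexample of smaller degree in $X,Y$.
\end{proof}

We can now prove Theorem A.

\begin{thm}\label{thm_dvr}
Let $(R,t)$ be a DVR with fraction field $K$ and residue field $k$, and let
$n\ge2$ be non-zero in $k$. Let $g=bZ^n-a$ with $a,b\in R[X,Y]$ and $b\ne0$, and
suppose that $R[X,Y,Z]/(g)=R^{[2]}$. Then $R[X,Y,Z]=R[g,Z]^{[1]}$ and
$R[X,Y]=R[a]^{[1]}$. Moreover, $b\in R[X_0]$ and $K[X,Y]=K[X_0,a]$ for some
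$X_0\in R[X,Y]$.
\end{thm}

\begin{proof}
Put $M=R[X,Y,Z]$, and denote reduction modulo $t$ by a bar. If
$f_1,\dots,f_m\in M$ have algebraically independent reductions, then
\begin{equation}\label{eq_sat}
K[f_1,\dots,f_m]\cap M=R[f_1,\dots,f_m].
\end{equation}
Indeed, suppose that $F(f_1,\dots,f_m)\in M$, where $F$ has coefficients in $K$
but not all in $R$. Multiplying by the least power of $t$ that clears the
denominators of $F$, and reducing, gives a non-trivial relation among the
$\bar f_i$.

As $n$ is a unit of $R$, Section \ref{sec_field} applies over both $K$ and $k$.
Take $U\in K[X,Y]$ from Theorem \ref{thm_field}, and put $X_0=t^e(U-U(0,0))$,
with $e\in\mathbb Z$ chosen so that $X_0\in R[X,Y]$ and $\bar X_0\ne0$. Then
$K[X,Y]=K[X_0,a]$. Since $\bar X_0$ is not constant, \eqref{eq_sat} gives
$b\in K[X_0]\cap M=R[X_0]$.

Consider the elements $y\in M$ with $K[X,Y,Z]=K[Z,g,y]$; the element $X_0$ is one
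of them. For each such $y$, the Jacobian $J(y)=g_Xy_Y-g_Yy_X$ lies in $M$ and is
a unit of $K[X,Y,Z]$, so it is a non-zero element of $R$. Choose $y$ so that
$J(y)$ has least valuation. Then $\bar y\notin k[Z,\bar g]$. Otherwise
$y=H(Z,g)+ty'$ for some $H\in R^{[2]}$ and $y'\in M$, and $y'$ would be another
such element with $J(y')=J(y)/t$.

By Proposition \ref{prop_z}, the image of $Z$ is a variable of
$k[X,Y,Z]/(\bar g)$, whether or not $\bar b=0$. So $Z,\bar g,\bar y$ are
algebraically independent by Lemma \ref{lem_indep}, and \eqref{eq_sat} gives
\[
M=K[Z,g,y]\cap M=R[Z,g,y].
\]
Setting $Z=0$, we obtain $R[X,Y]=R[a,y(X,Y,0)]$.
\end{proof}

\begin{rem}
The hypothesis on $n$ cannot be dropped, and $X_0$ need not be a variable of
$R[X,Y]$; see \cite[Example 5.5 and Remark 5.4]{DD}.
\end{rem}

\section{Planes of the form $bZ^n-a$ over Noetherian domains}\label{sec_noeth}

As in \cite{DD}, we deduce Theorem B by examining the fibres. We need a version
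of a result of Ganong \cite[Proposition 1.16]{G}, for which we include a proof.

\begin{lem}\label{lem_line}
Let $k\subseteq L$ be fields and $f\in k[X,Y]$. If $k[X,Y]/(f)=k[T]=k^{[1]}$ and
$f$ is a variable of $L[X,Y]$, then $f$ is a variable of $k[X,Y]$.
\end{lem}

\begin{proof}
We may assume $\deg f>1$. By repeated use of Theorem \ref{degree},
$L[X,Y]=L[f,u]$ with $\deg u<\deg f$. The image of $u$ generates $L[T]$, so after
an affine change of $u$ we may assume that it is $T$. Apply a $k$-linear map
$\rho:L\to k$ with $\rho(1)=1$ to coefficients. This commutes with reduction
modulo $f$, so $\rho(u)$ also has image $T$. Thus $f$ divides $u-\rho(u)$, which
has smaller degree. Hence $u=\rho(u)\in k[X,Y]$, and $k[X,Y]=k[f,u]$.
\end{proof}

\begin{thm}\label{thm_noeth}
Let $R$ be a Noetherian domain and let $n\ge2$ be invertible in $R$. Let
$g=bZ^n-a$ with $a,b\in R[X,Y]$ and $b\ne0$, and suppose that
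$R[X,Y,Z]/(g)=R^{[2]}$. Then, for every prime $\p$ of $R$,
\[
k(\p)[X,Y]=k(\p)[\bar a]^{[1]}\quad\text{and}\quad
k(\p)[X,Y,Z]=k(\p)[\bar g,Z]^{[1]},
\]
where a bar denotes the image over $k(\p)$. If $R$ is seminormal or contains
$\mathbb Q$, then $R[X,Y]=R[a]^{[1]}$ and $R[X,Y,Z]=R[g,Z]^{[1]}$.
\end{thm}

\begin{proof}
Put $k=k(\p)$. If $\bar b\ne0$, the displayed equalities follow from Theorem
\ref{thm_field}. Suppose that $\bar b=0$, so that $\p\ne0$ and $\bar g=-\bar a$.
The Noetherian local domain $R_\p$ is dominated by a DVR $V$ with the same
fraction field \cite[7.1.7]{EGA}. By Theorem \ref{thm_dvr} over $V$, the
polynomial $\bar a$ is a variable over the residue field of $V$, an extension of
$k$. By Proposition \ref{prop_z},
\[
k[X,Y]/(\bar a)=k[X,Y,Z]/(\bar g,Z)=k^{[1]}.
\]
So $\bar a$ is a variable of $k[X,Y]$ by Lemma \ref{lem_line}, and both
equalities hold. The last assertion now follows from Theorem \ref{residual}.
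\end{proof}

\end{document}
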